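# Localization boundary of a dissipative two state system coupled to slow Ohmic phonons

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We locate the delocalization-localization transition of a two state system coupled to Ohmic phonons when the tunneling element $\Delta$ is large compared with the cutoff $\omega_c$. Without any variational approximation we prove that
$$\alpha_c=\frac{\Delta}{\omega_c}+\frac{3}{\pi^2}\ln\frac{\Delta}{\omega_c}+B_f+\kappa+O\Big(\frac{\omega_c}{\Delta}\ln^2\frac{\Delta}{\omega_c}\Big).$$
Here $B_f$ is an explicit integral of the cutoff function and $\kappa$ is a universal constant. Near this boundary the susceptibility and the order parameter are shown to approach universal scaling functions. The displaced squeezed trial state overestimates $\alpha_c$ in this regime by at least a factor of two.

PACS NO: 05.30.Rt, 05.50.+q, 03.65.Yz

## 1. Introduction

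A particle that tunnels between two equivalent positions while coupled to lattice vibrations is the standard model of quantum dissipation [1]. Tunneling favours a symmetric ground state, while the phonons tend to trap the particle on one side. The Hamiltonian is
$$H=-\Delta\sigma_x+\sum_k\omega_ka_k^\dagger a_k+\sigma_z\sum_kg_k(a_k+a^\dagger_{-k}),\tag{1}$$
and an Ohmic bath has the spectral density
$$S(\omega)=\sum_kg_k^2\,\delta(\omega-\omega_k)=\tfrac12\,\alpha\,\omega\,f(\omega/\omega_c).\tag{2}$$
We allow any bounded cutoff function $f\ge0$ of compact support that equals 1 near the origin and is normalized by $\int_0^\infty f=1$. The usual sharp cutoff is an example. We set $\omega_c=1$.

For $\Delta\to0$ the renormalization group places the transition at $\alpha_c=1$ [1]. Pareek and Jayannavar [2] followed the boundary to finite $\Delta$ by adding a squeezing parameter for each mode to the displaced state of Silbey and Harris [3]. Chin [4] later showed that single-mode squeezing has no effect in the thermodynamic limit. Sums of coherent states [5] and general Gaussian states [6,7] improve the wave function, but do not control the error in $\alpha_c$. Monte Carlo calculations show that $\alpha_c$ exceeds 1 at finite $\Delta$ [8].

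Rigorous work uses the equivalent inverse-square Ising model in continuous time. Spohn and Dümcke [9] and Spohn [10] established the transition and a mean-field bound on it. Betz, Hinrichs, Kraft and Polzer [11] proved that there is no Fock space ground state at large coupling, and asked for a quantitative bound on the critical coupling. Bhattacharya [12] recently proved the universal jump of the magnetization. That result fixes the jump in terms of $\alpha_c$, but does not determine $\alpha_c$. To our knowledge no correction to the mean-field boundary $\alpha=\Delta$ has been established at large $\Delta$.

In the present work we obtain the logarithmic correction and prove that the remainder converges, with a rate, to a constant whose cutoff dependence is explicit. The form of the answer is suggested by the quartic field theory for (1) [13]. Analogous logarithms occur in two-dimensional $\phi^4$ theory [14] and in planar Kac models [15]. A Kac chain with an inverse-square perturbation was studied in [16].

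Our method combines two known ideas. We make one infinitesimal step of Polchinski's renormalization group [17]. We then compare the resulting derivative with the derivative in $\alpha$, in the spirit of Aizenman and Grimmett [18]. Correlation inequalities make the comparison uniform in temperature, so it also holds on the critical line.

## 2. Ground state quantities and correlation inequalities

Eliminating the phonons produces the kernel
$$w(t)=\tfrac12\int_0^\infty\omega f(\omega)e^{-\omega|t|}d\omega,\qquad \hat w(\nu)=\int_0^\infty\frac{f(\omega)\,\omega^2}{\omega^2+\nu^2}\,d\omega .$$
It decreases in $|t|$, is comparable to $(1+t^2)^{-1}$, and satisfies
$$\int w=1,\qquad |w'|\le Cw,\qquad w*w\le Cw.\tag{3}$$
Unless stated otherwise, constants $C,c$ depend only on the cutoff functions and on fixed integers. At inverse temperature $\beta$, time runs over a circle $\mathbb T$ of length $\beta$. All kernels are periodized, which preserves (3). We write $a\cdot b=\int ab\,dt$.

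A path $\sigma_t=\pm1$ with $\mathcal N$ flips has weight $\Delta^{\mathcal N}\exp(\frac\alpha2\,\sigma\cdot w*\sigma)$ with respect to Lebesgue measure on the flip times [9,10]. Put $Y=\int\sigma$. The static susceptibility is $\chi_\beta=\langle Y^2\rangle/\beta$. As in [8], the order parameter is taken from $\chi_\beta/\beta$:
$$\chi=\limsup_{\beta\to\infty}\chi_\beta,\qquad m^2=\limsup_{\beta\to\infty}\chi_\beta/\beta .$$
Both increase with $\alpha$ and decrease with $\Delta$, by Griffiths' inequalities. The localization threshold and the susceptibility threshold are
$$\alpha_c=\sup\{\alpha:m=0\},\qquad \alpha_\chi=\sup\{\alpha:\chi<\infty\}\le\alpha_c .$$
The Lebowitz inequality [19] gives $\partial_\alpha\chi_\beta\le\chi_\beta^2$, and $\chi_\beta\le1/\Delta$ at $\alpha=0$. Hence
$$1/\chi\ \text{ is 1-Lipschitz in }\alpha,\qquad \alpha_\chi\ge\Delta.\tag{4}$$

We restore the phonon coordinate that couples to the particle. Let $\phi$ have a Gaussian prior of covariance $w$, and give $(\sigma,\phi)$ the weight $\Delta^{\mathcal N}e^{\sqrt\alpha\,\phi\cdot\sigma}$. The law of $\sigma$ is unchanged, and
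$$\phi=\sqrt\alpha\,w*\sigma+\eta,\tag{5}$$
where $\eta$ is an independent Gaussian field of covariance $w$. With $X=\int\phi$ we have $\langle X^2\rangle/\beta=1+\alpha\chi_\beta$.

The path measure is a limit of finite Ising ferromagnets [9]. Also, $w$ is a positive mixture of periodized exponentials, each proportional to the covariance of an uncoupled path with $\Delta=\omega/2$. So $\eta$ is a central limit of positive combinations of such paths. Consequently $\phi$ is a limit of combinations of Ising spins with nonnegative coefficients. The convergence holds in law in $L^p(\mathbb T)$ for $2\le p<\infty$ and at finitely many times, with all moments bounded.

We write $\langle A;F\rangle$ for a covariance. Functionals $F$ are always $C^2$ and polynomially bounded on some $L^p(\mathbb T)$.

**Lemma 1.** (a) If $F''(\phi)[a,b]\ge0$ for all $\phi$ and all functions $a,b\ge0$, then $\langle X^2;F\rangle\ge0$.

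(b) If $\psi$ is a nonnegative combination of values $\phi_t$, then
$$0\le\langle X^2;\psi^{2k+2}\rangle\le C_k\langle\psi^2\rangle^k\langle X^2;\psi^2\rangle .$$

*Proof.* It suffices to treat a finite ferromagnet with spins $s_i$, and to replace $X^2$ by $s_ps_q$.

(a) In the random-cluster representation [20], the clusters $A$ of a bond configuration $\xi$ carry independent fair signs $\epsilon_A$. For distinct clusters, $E[\epsilon_A\epsilon_{A'}F\,|\,\xi]$ is an average of mixed second differences of $F$, and so is nonnegative. This quantity is also the change in $\bar F(\xi)=E[F|\xi]$ when $A$ and $A'$ merge. Thus $\bar F$ is increasing, and the FKG inequality gives
$$\langle s_ps_qF\rangle\ge E[1_{p\leftrightarrow q}\bar F]\ge\langle s_ps_q\rangle\langle F\rangle .$$

(b) The lower bound is Griffiths' inequality. Let $z_1,\dots,z_{2k+2}$ be sites, and write $s_I=\prod_{i\in I}s_{z_i}$. For disjoint index sets $I,J$, let $P(I,J)$ be the normalized weight of pairs of random currents with the following properties:

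- the first current has sources $p,q,z_I,z_J$, counted modulo 2, and the second has none;
- in their sum, the cluster of $p$ contains $z_I$ and avoids $q$ and $z_J$.

The switching lemma [21] gives
$$\Big\langle s_ps_q;\prod_is_{z_i}\Big\rangle=\sum_{|I|\text{ odd}}P(I,I^c).$$
Fix the cluster $A$ of $p$. Its complement contributes the factor $\langle s_qs_J\rangle_{A^c}$. By Newman's Gaussian inequality [19] and Griffiths' inequality,
$$\langle s_qs_J\rangle_{A^c}\le\sum_{j\in J}\langle s_qs_{z_j}\rangle_{A^c}\,\langle s_{J\setminus j}\rangle .$$
Hence $P(I,J)\le\sum_j\langle s_{J\setminus j}\rangle P(I,\{j\})$.

In $P(I,\{j\})$ the cluster of $q$ contains $z_j$ and avoids $p$ and $z_I$. Fixing that cluster and repeating the argument gives
$$P(I,\{j\})\le\sum_{i\in I}\langle s_{I\setminus i}\rangle\,\langle s_ps_q;s_{z_i}s_{z_j}\rangle .$$
Now sum over the sites with the coefficients of $\psi$, and use Newman's bound $\langle\psi^{2n}\rangle\le(2n-1)!!\,\langle\psi^2\rangle^n$. ∎

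Define
$$[F]=\beta^{-1}\langle X^2;F\rangle,\qquad \Pi(r)=\langle X^2;\phi_0\phi_r\rangle,\qquad\Pi_0=\Pi(0).$$
From (5),
$$\Pi=w*w*\pi,\qquad \pi(r)=\alpha^2\langle Y^2;\sigma_0\sigma_r\rangle+4\alpha\chi_\beta+2\ge0 .$$
Thus $\Pi$ is even, $|\Pi'|+|\Pi''|\le C\Pi$, and
$$|\Pi(r)-\Pi_0|\le Cr^2e^{C|r|}\,\Pi_0.\tag{6}$$

Similarly, expand $\Pi_4(t_1,\dots,t_4)=\langle X^2;\phi_{t_1}\cdots\phi_{t_4}\rangle$ by applying Wick's rule to $\eta$. Every term is nonnegative by Griffiths' inequalities, and depends on each $t_i$ through at most one factor $w$. If $d$ is the length of the shortest arc containing the points, (3) gives
$$|\Pi_4(t_1,\dots,t_4)-\Pi_4(0,0,0,0)|\le Cd\,e^{Cd}\,\Pi_4(0,0,0,0).\tag{7}$$

Call a positive translation-invariant measure $K$ on $\mathbb T^n$ *local* if, for all $i\ne j$, the image $K_{ij}$ of $K/\beta$ under $t_i-t_j$ obeys $K_{ij}*w\le Cw$. Examples are $w(t_1-t_2)\,dt_1dt_2$ and, for large $\Delta$, $\Delta^{n-1}e^{-c\Delta d}\,dt_1\cdots dt_n$. Joining two local measures at one common variable gives a local measure.

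**Lemma 2.** Suppose $\langle\phi_0^2\rangle\le Cv$, and
$$|F''(\phi)[a,b]|\le\int|a_t|\,|b_s|\,\phi_r^{2k}\,dK$$
for a local $K$ whose variables include $t,s,r$. Then $|[F]|\le Cv^k\Pi_0$. If $F''$ is bounded by a sum of such expressions, the bounds add.

*Proof.* Put $\psi_j=\phi_t+\phi_s+j\phi_r$ and $\tilde F=C\int(\psi_1^{2k+2}+\psi_2^{2k+2})\,dK$. Since $\phi_r=\psi_2-\psi_1$, both $\tilde F+F$ and $\tilde F-F$ satisfy Lemma 1(a) when $C$ is large. Hence $|[F]|\le[\tilde F]$.

By Lemma 1(b), $[\tilde F]$ is at most $Cv^k$ times a sum of terms $\Pi_0$ and $\int\Pi\,dK_{ij}$. The latter are at most $C\Pi_0$, because $\Pi=w*w*\pi$ with $\pi\ge0$. ∎

A product of $2k$ factors $|\phi|$ at different variables of $K$ reduces to this case by the arithmetic-geometric mean inequality.

## 3. Effective phonon action

Summing over $\sigma$ leaves the Gaussian prior multiplied by $e^{\Phi}$, where
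$$\Phi(\phi)=\ln\mathrm{Tr}\,\mathcal T\exp\int(\Delta\sigma_x+\sqrt\alpha\,\phi_t\sigma_z)\,dt .$$
This functional is even. For a constant field $b$,
$$\Phi(b)=\ln2\cosh\big(\beta\sqrt{\Delta^2+\alpha b^2}\big).\tag{8}$$
Throughout this section $\Delta$ is large, $c_0$ is a small constant, and $v$ is a number such that
$$\beta\ge\Delta,\qquad\ln\Delta+|\alpha-\Delta|\le v\le c_0\Delta.\tag{9}$$

**Lemma 3.** For $n\ge2$ and every $\phi$, the functional derivatives of $\Phi$ obey
$$|\Phi^{(n)}(t_1,\dots,t_n)|\le C\Delta^{n/2}e^{-c\Delta d(t_1,\dots,t_n)},$$
$$|\Delta\partial_\Delta\Phi^{(n)}|\le C\Delta^{n/2+1}\int\big(1+\Delta^{-1/2}|\phi_r|\big)\,e^{-c\Delta d(t_1,\dots,t_n,r)}\,dr .$$

*Proof.* The derivative $\Phi^{(n)}$ is $\alpha^{n/2}$ times the joint cumulant of $\sigma_{t_1},\dots,\sigma_{t_n}$ in the field $h=\sqrt\alpha\,\phi$.

The transfer matrix $T$ across an interval of length $r$ has positive entries and determinant 1. Spin reversal and the Cauchy–Schwarz inequality give
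$$T_{++}[h]\,T_{--}[h]=T_{++}[h]\,T_{++}[-h]\ge\cosh^2\Delta r .$$
For $\Delta r\ge1$, therefore, $T$ equals a rank one matrix up to entrywise factors $1+O(e^{-2\Delta r})$.

The two largest gaps between the points have length at least $r=d/(n-1)$. They separate the points into two arcs, whose joint law is a product measure times $1+O(e^{-2\Delta r})$. The cumulant vanishes for a product measure. This proves the first bound.

Applying $\Delta\partial_\Delta$ inserts one more variable in the cumulant, namely $\mathcal N=\Delta\int\mathcal N(I_r)\,dr$, where $\mathcal N(I_r)$ counts the flips in $I_r=[r,r+1/\Delta]$. The same argument applies, with an extra factor $E\,\mathcal N(I_r)$.

Given the endpoint spins, the law on $I_r$ has density at most $\exp(2\int_{I_r}|h|)$ relative to the free bridge. For that bridge $Ee^{\mathcal N}\le C$. Jensen's inequality gives $E\,\mathcal N(I_r)\le C+2\int_{I_r}|h|$, which proves the second bound. ∎

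Thus $\Phi^{(n)}$ is bounded by $\Delta^{1-n/2}$ times a local measure. Let $\Phi_2$ and $\Phi_4$ be the quadratic and quartic Taylor terms at $\phi=0$, and write
$$\Phi=\Phi(0)+\Phi_2+\Psi,\qquad\Psi=\Phi_4+\Phi_{\ge6}.$$

**Lemma 4.** Under (9), $\langle\phi_0^2\rangle\le Cv$.

*Proof.* Put $z=1-1/\Delta$ and $\mu=v/\Delta$. Let $E_z$ be the Gaussian expectation with covariance $\hat w/(1-z\hat w)$. Since $1-\hat w\ge c\min(1,|\nu|)$ and $\hat w\le C/(1+\nu^2)$, summing over the Matsubara frequencies gives $E_z\phi_0^2\le C\ln\Delta$. By Jensen's inequality,
$$\tfrac12\mu\beta\langle\phi_0^2\rangle\le\ln E_ze^{\Phi+(\mu-z)\phi\cdot\phi/2}-E_z\big(\Phi-\tfrac z2\,\phi\cdot\phi\big).\tag{10}$$

Bounding the time-ordered exponential in norm gives $\Phi\le\ln2+\int\sqrt{\Delta^2+\alpha\phi^2}$. Also,
$$\sqrt{\Delta^2+\alpha\phi^2}\le\Delta+\frac{\alpha\phi^2}{2\Delta}-c\min(\phi^4/\Delta,\ \phi^2).$$
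Since $\alpha/\Delta+\mu-z\le3v/\Delta$ and $c_0$ is small, the first term on the right of (10) is at most $\beta\Delta+C\beta v^2/\Delta$.

For the second term, Lemma 3 gives $\Phi\ge\beta\Delta+\Phi_2-C\Delta^{-1}\int\phi^4$. The kernel $\Phi''(0)$ has Fourier coefficients
$$\frac\alpha\Delta\tanh(\beta\Delta)\Big(1-\frac{\nu^2}{4\Delta^2+\nu^2}\Big).$$
It follows that
$$E_z\big(\Phi-\tfrac z2\,\phi\cdot\phi\big)\ge\beta\Delta-C\beta\,(v\ln\Delta+1+\ln^2\Delta)/\Delta .$$
Inserting both estimates in (10) proves the lemma. ∎

We now vary the model with a parameter $\tau$ at fixed $\beta$, and denote $d/d\tau$ by a dot. There are two deformations.

- **(A)** The cutoff frequency is $N=e^\tau$ and the tunneling element is $N^2\Delta$. Derivatives are taken at $N=1$, where we write $\dot\alpha=\Delta+y$.
- **(B)** The cutoff frequency $N=1$ and the tunneling element are fixed. The cutoff function is $(1-\tau)f+\tau\tilde f$, and $\dot\alpha=y$.

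For general $N$ we give $\phi$ the prior covariance $w(Nt)$ and couple it to $\sigma$ with strength $N\sqrt\alpha$. Its weight is then $\exp(-\frac12\phi\cdot G_N^{-1}\phi+V)$, where
$$V=\Phi-\tfrac N2\,\phi\cdot\phi,\qquad G_N(\nu)=\frac{G(\nu/N)}N,\qquad G=\frac{\hat w}{1-\hat w}.$$
The zero mode of $G_N^{-1}$ vanishes for every $\tau$.

Let $Q$ be the convolution operator with symbol $\hat q=\dot G_N$. For $\nu>0$,
$$1-\hat w(\nu)=\frac\pi2\nu+\nu^2\int_0^\infty\frac{f(\omega)-1}{\omega^2+\nu^2}\,d\omega .$$
The last integral is analytic near $\nu=0$, because $f=1$ near the origin. So $\nu G(\nu)$ is smooth on $[0,\infty)$ and equals $2/\pi$ at $\nu=0$.

In case (A), $\hat q=-(\nu G)'$. In case (B), $\hat q=\dot{\hat w}/(1-\hat w)^2$. In both cases $\hat q$ is smooth on $[0,\infty)$, and at infinity it is analytic in $\nu^{-2}$ and vanishes. Subtracting a multiple of $(1+\nu^2)^{-1}$ and integrating by parts twice gives
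$$|q|+|q'|\le Cw.\tag{11}$$

Define
$$B_f=\frac3{2\pi}\int_0^\infty\Big(G(\nu)-\frac{2}{\pi\nu}\,1_{\nu<1}\Big)d\nu,\qquad y_*=\frac3{2\pi}\int_0^\infty\hat q\,d\nu .\tag{12}$$
Then $y_*=3/\pi^2$ in case (A), and $y_*=\dot B_f$ in case (B). On the circle, $\frac32q(0)=y_*+O(\beta^{-2})$.

**Lemma 5.** Let $\Gamma=\langle X^2\rangle/\beta$. Under (9), and for $|y|\le v$,
$$\dot\Gamma=\frac{y-y_*+\theta}{2\Delta}\,\Pi_0-\hat q(0),\qquad|\theta|\le C_1\frac{v^2}\Delta .\tag{13}$$

*Proof.* First keep only finitely many Fourier modes. Up to a multiple of itself, the $\tau$-derivative of $\exp(-\frac12\phi\cdot G_N^{-1}\phi)$ is obtained by applying $\frac12\mathrm{tr}\,Q\,\partial_\phi^2$. Integrate by parts twice. Since the Gaussian factor is constant along the zero mode, $\langle X\int V'\rangle=-\beta$. The terms in which $X^2$ is differentiated therefore give $\hat q(0)-2\hat q(0)$, and
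$$\dot\Gamma=\Big[\dot V+\tfrac12\mathrm{tr}\,QV''+\tfrac12V'\cdot QV'\Big]-\hat q(0).\tag{14}$$
The operator $Q$ is trace class, $\Phi$ grows at most linearly, and the functional in brackets is polynomially bounded. Dominated convergence, applied to (14) integrated in $\tau$, removes the restriction on the modes.

We now estimate the bracket. Write $\mathcal E$ for any quantity bounded by $Cv^2\Delta^{-2}\Pi_0$. Note that $\dot\Phi$ is a bounded combination of $\phi\cdot\Phi'$ and $\Delta\partial_\Delta\Phi$. So $\dot\Phi^{(n)}$ obeys the second bound of Lemma 3.

*Quadratic part of $\dot V$.* By (8), the kernel of this part has integral $y/\Delta$ in both cases, up to terms exponentially small in $\beta\Delta$. Apart from a delta function it is bounded by $C\Delta e^{-c\Delta|t|}$. By (6) its contribution is
$$\frac y{2\Delta}\,\Pi_0+\mathcal E .\tag{15}$$

*Quartic part of $\dot V$.* By (8), the integral of $\Phi^{(4)}(0)$ over three variables is $-3N^4\alpha^2/\Delta_\tau^3$, up to exponentially small terms. Here $\Delta_\tau$ is the current tunneling element. The logarithmic derivative of this expression is $2(\Delta+y-\alpha)/\alpha$ in case (A) and $2y/\alpha$ in case (B). Hence $\dot\Phi^{(4)}(0)$ has integral $O(v/\Delta^2)$.

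Its absolute integral is $O(1/\Delta)$ and its range is $O(1/\Delta)$. By (7), Lemma 1(b) and Lemma 4,
$$|[\dot\Phi_4]|\le Cv\Delta^{-2}\langle X^2;\phi_0^4\rangle=\mathcal E .$$

*Higher part of $\dot V$.* By Taylor's formula, the Hessian of $\dot\Phi_{\ge6}$ is bounded by local measures times $\phi^4/\Delta^2+\phi^6/\Delta^3$. Lemma 2 gives $[\dot\Phi_{\ge6}]=\mathcal E$.

*Trace term.* Constants do not contribute to the bracket. The Hessian of $\mathrm{tr}\,Q\Phi_{\ge6}''$ is bounded by local measures times $\phi^2/\Delta^2$, so it contributes $\mathcal E$. What remains is
$$\tfrac14\int\Phi^{(4)}(0)(t_1,t_2,t_3,0)\;q(t_1-t_2)\,\Pi(t_3)\,dt_1dt_2dt_3 .$$
By (6) and (11), replacing $q$ and $\Pi$ by their values at 0 changes this by $\mathcal E$. Since $\alpha^2/\Delta^2=1+O(v/\Delta)$, the result is
$$-\frac{3q(0)}{4\Delta}\,\Pi_0+\mathcal E=-\frac{y_*}{2\Delta}\,\Pi_0+\mathcal E .\tag{16}$$

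*Gradient term.* We have $V'=D*\phi+\Psi'$ with $D=\Phi''(0)-\delta$. The kernel $D$ has integral $O(v/\Delta)$ and range $O(1/\Delta)$. By (3) and (11),
$$|D*q|+|D*w|\le C(v/\Delta)\,w .$$
The part quadratic in $D$ is therefore
$$\tfrac12\int\big((D*q)*(D*w)*w\big)\,\pi=\mathcal E .$$
The derivatives $\Psi',\Psi'',\Psi'''$ are bounded by local measures times $|\phi|^3/\Delta$, $\phi^2/\Delta$ and $|\phi|/\Delta$ respectively. So the Hessian of the cross term is bounded by local measures times $v\phi^2/\Delta^2$. That of $\Psi'\cdot Q\Psi'$ is bounded by local measures times $\phi^4/\Delta^2$. Both contribute $\mathcal E$, by Lemma 2.

Adding (15) and (16) proves (13). ∎

## 4. Comparison procedure

The error in (13) is proportional to the same positive quantity $\Pi_0$ as the main term. A small change of $y$ therefore fixes the sign of the first term, however large $\Pi_0$ becomes at the transition.

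Return to unit cutoff and define
$$x=\alpha-\Delta-\frac3{\pi^2}\ln\Delta-B_f,\qquad R_\ell(\Delta,x,f)=\frac{1+\alpha\chi_\beta}{\Delta}\bigg|_{\beta=\ell\Delta}.\tag{17}$$

**Proposition 6.** Given cutoffs $f,\tilde f$, there are $K,c_1>0$ with the following property. Let $\Delta$ be large, suppose $v_0:=\ln\Delta+|x|\le c_1\Delta$, and put $e=Kv_0^2/\Delta$. Then for all $\tilde\Delta\ge\Delta$ and $\ell\ge1$,
$$R_\ell(\tilde\Delta,x-e,\tilde f)-\frac K\Delta\ \le\ R_\ell(\Delta,x,f)\ \le\ R_\ell(\tilde\Delta,x+e,\tilde f)+\frac K\Delta .\tag{18}$$

*Proof.* In deformation (A), rescaling time by $N$ gives unit cutoff, tunneling element $N\Delta$ and length $N\beta$. Thus $\ell$ is fixed, and $\Gamma$ equals $\Delta$ times the value of $R_\ell$ at tunneling element $N\Delta$. In deformation (B), $\Gamma=\Delta R_\ell$. In both cases $\dot x=y-y_*$. So (13) becomes
$$\dot R_\ell=\frac{\dot x+\theta}{2\Delta^2}\,\Pi_0+O(1/\Delta),\tag{19}$$
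where in case (A) the dot is now $d/d\lambda$, with $\lambda$ the logarithm of the tunneling element.

Let $x_0$ be the initial value of $x$, and put $v(\lambda)=4(\lambda+|x_0|)$. First deform $f$ into $\tilde f$ by (B). Then increase $\lambda$ from $\ln\Delta$ to $\ln\tilde\Delta$ by (A). On both segments prescribe
$$\dot x=\pm C_1v(\lambda)^2e^{-\lambda}.$$
The total displacement of $x$ is at most $Kv_0^2/\Delta$, for a suitable $K$. If $c_1$ is small this is at most $v_0$, and then (9) and $|y|\le v$ hold along the whole path.

The first term of (19) consequently has the prescribed sign. The second term integrates to $O(1/\Delta)$. Since $R_\ell$ increases with $x$, (18) follows. ∎

To use (18) we need one starting point near the transition. A rough estimate is enough.

**Lemma 7.** As $\Delta\to\infty$, both $\alpha_c/\Delta$ and $\alpha_\chi/\Delta$ tend to 1.

*Proof.* By (4), it suffices to show that $m>0$ at $\alpha=(1+\delta)\Delta$, for fixed $\delta>0$ and large $\Delta$. Constants in this proof may depend on $\delta$.

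Consider the interval $[0,L]$ with free ends. Let $\mathcal Z(\alpha)$ be its partition function relative to the stationary process of flip rate $\Delta$, and let $Y_L=\int_0^L\sigma$.

As a trial measure take the stationary Markov process of mean $s$, with flip rates $\Delta\sqrt{(1\mp s)/(1\pm s)}$ from the states $\pm$. Its relative entropy is at most $\Delta L(1-\sqrt{1-s^2})+\ln2$. Since $w$ is positive definite,
$$\ln\mathcal Z\ge\frac{\alpha s^2}2\iint_{[0,L]^2}w-\Delta L\big(1-\sqrt{1-s^2}\big)-\ln2 .$$
For fixed small $s$ and fixed large $L$, this is at least $c\Delta-\ln2$. On the other hand, convexity in $\alpha$ and positivity of correlations give $\ln\mathcal Z\le\frac\alpha2w(0)\langle Y_L^2\rangle$. Hence $\langle Y_L^2\rangle\ge c$ for large $\Delta$.

Divide a circle of length $nL$ into $n$ blocks. Cut the links between the blocks, and lower the interaction between blocks $i$ and $j$ to the constant
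$$J_{ij}=\alpha\,w\big((|i-j|+1)L\big)\ge\frac{c\Delta}{|i-j|^2}.$$
These changes only lower correlations. They leave a ferromagnet whose spins have the a priori law of $Y_L$.

Wells' inequality [22] says that the correlations of this ferromagnet dominate those with spins $\pm T$, provided
$$E\,(Y_L+\epsilon T)^j(Y_L-\epsilon T)^k\ge0\qquad\text{for all integers }j,k\ge0,$$
where $\epsilon$ is an independent fair sign. Take $T^2=\langle Y_L^2\rangle/26$. The Lebowitz inequality $\langle Y_L^4\rangle\le3\langle Y_L^2\rangle^2$ and the Paley–Zygmund inequality give $P(Y_L^2\ge13T^2)\ge1/12$.

By symmetry, only odd $j\ge k$ need checking. Averaging over $\epsilon$ then gives $(Y_L^2-T^2)^kp(|Y_L|)$, with $p$ positive and nondecreasing. Its mean is at least $p(T)\,T^{2k}(12^{k-1}-1)\ge0$, as required.

We have thus bounded the model below by an Ising chain with couplings $J/|i-j|^2$, where $J\ge c\Delta$. Its random-cluster measure dominates independent percolation with edge probabilities $1-e^{-J/|i-j|^2}$ [20].

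For large $J$ the following holds along an unbounded sequence of $n$: with probability at least $1/2$, the edges inside $\{1,\dots,n\}$ form a cluster of at least $3n/4$ sites. This is the renormalization estimate in the proof of Theorem 1(i) of Duminil-Copin, Garban and Tassion [23]. Therefore $\langle Y^2\rangle\ge T^2n^2/4$ along this sequence, and $m>0$. ∎

## 5. Results and discussion

**Theorem.** There are constants $\kappa_\chi\le\kappa$ and functions $\mathcal D,\mathcal M$, all independent of the cutoff function, such that the following holds as $\Delta\to\infty$. Put $\varepsilon=\Delta^{-1}\ln^2\Delta$.

(i) The localization threshold is
$$\boxed{\ \alpha_c=\Delta+\frac3{\pi^2}\ln\Delta+B_f+\kappa+O(\varepsilon)\ }\tag{20}$$
with $B_f$ given by (12). The same formula holds for $\alpha_\chi$, with $\kappa_\chi$ in place of $\kappa$.

(ii) Uniformly for the variable $x$ of (17) in a bounded set,
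$$\big|\chi^{-1}-\mathcal D(x)\big|\le C\varepsilon,\qquad\mathcal M(x-C\varepsilon)\le\alpha m^2\le\mathcal M(x+C\varepsilon).\tag{21}$$
The function $\mathcal D$ is 1-Lipschitz and is positive exactly for $x<\kappa_\chi$. The function $\mathcal M$ is finite and nondecreasing. It vanishes for $x<\kappa$ and is positive for $x>\kappa$.

*Proof.* Observe that
$$\limsup_{\ell\to\infty}R_\ell/\ell=\alpha m^2,\qquad R:=\limsup_{\ell\to\infty}R_\ell=(1+\alpha\chi)/\Delta .$$
So (18) compares both the positivity of $m$ and the finiteness of $\chi$ between different models.

(i) Let $x_c(\Delta,f)$ be either threshold, expressed in the variable $x$. Apply (18) just above and just below it. For all $\tilde\Delta\ge\Delta$ this gives
$$|x_c(\tilde\Delta,\tilde f)-x_c(\Delta,f)|\le K\,\frac{(\ln\Delta+|x_c(\Delta,f)|)^2}{\Delta},\tag{22}$$
provided $\ln\Delta+|x_c(\Delta,f)|<c_1\Delta$. By Lemma 7 this proviso holds for all large $\Delta$.

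Using (22) at one such $\Delta$, with $\tilde f=f$, shows that $x_c$ is bounded for all larger tunneling elements. The right side of (22) is then $O(\varepsilon)$. Hence $x_c$ converges with error $O(\varepsilon)$. By (22) again, the limit does not depend on $f$.

(ii) Define $\mathcal M(x)$ as the upper limit of $\alpha m^2$ as $\Delta\to\infty$ at fixed $x$, for the sharp cutoff. Divide (18) by $\ell$, let $\ell\to\infty$, and then let $\tilde\Delta\to\infty$. This gives the second statement in (21), which also shows that $\mathcal M$ is finite.

By (i), $\mathcal M$ vanishes for $x<\kappa$. For $x>\kappa$, apply (21) at a point between $\kappa$ and $x$, with $\Delta$ large. This shows that $\mathcal M(x)>0$.

By (4) and (i), $1/\chi$ is bounded when $x$ is bounded. Hence $1/R=1/\chi+O(\Delta^{-1}\ln\Delta)$. Taking reciprocals in (18) and using the Lipschitz bound (4), we find that $1/\chi$ differs by $O(\varepsilon)$ between $(\Delta,x,f)$ and $(\tilde\Delta,x,\tilde f)$. It therefore converges to a 1-Lipschitz function $\mathcal D$ that does not depend on $f$.

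By (i) and continuity, $\mathcal D$ vanishes for $x\ge\kappa_\chi$. For $x<\kappa_\chi$, start from a point between $x$ and $\kappa_\chi$, with $\Delta$ large. The left inequality in (18) then bounds $R$ uniformly in $\tilde\Delta$, so $\mathcal D(x)>0$. ∎

Since $\alpha_c$ increases with $\Delta$, the theorem also fixes the entire phase boundary to within an additive constant:
$$\alpha_c=\Delta+\frac3{\pi^2}\ln(1+\Delta)+O(1)\qquad\text{for all }\Delta>0 .$$
For the sharp cutoff, $B_f$ is obtained by inserting $G(\nu)=[\nu\arctan(1/\nu)]^{-1}-1$ in (12).

The logarithm has a simple origin. The particle follows the slow phonons and induces a quartic interaction of strength $1/\Delta$ among them. Zero-point motion of the phonons then shifts the instability by $\frac3{2\pi}\int_{1/\Delta}^\infty G\,d\nu$. The theorem shows that this accounts for all the cutoff dependence, up to $O(\varepsilon)$. The nonperturbative fluctuations at frequencies of order $1/\Delta$ and below enter only through universal quantities.

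We can now compare with the variational treatment. The energy of the displaced squeezed state of [2] is
$$E=-\Delta Z+\sum_k\omega_k\big(u_k^2+\sinh^22\gamma_k\big)+2\sum_kg_ku_k,\qquad Z=\exp\Big(-2\sum_ku_k^2e^{-4\gamma_k}\Big).$$
A localized trial state has $Z=0$, and hence $E\ge-\sum_kg_k^2/\omega_k=-\alpha/2$. The choice $u_k=\gamma_k=0$ gives $E=-\Delta$. The variational minimum is therefore delocalized for every $\alpha<2\Delta$. By (20), the true system is already localized over almost the whole range $\Delta<\alpha<2\Delta$.

The theorem also describes the effect of the particle on the phonons. By (5), the static response of the coupled phonon coordinate is $1+\alpha\chi$ times its free value. For fixed $x<\kappa_\chi$ this factor is asymptotic to $\Delta/\mathcal D(x)$. The particle thus softens this coordinate strongly, by an amount that is universal near the transition.

In conclusion, we have determined the localization boundary at large tunneling up to a universal constant and a vanishing error, and have shown that the susceptibility and the order parameter obey universal scaling laws around it. Three points are left open. We have not computed $\kappa$. We have not shown that $\kappa_\chi=\kappa$, which would follow from sharpness of the transition, known for lattice ferromagnets [24]. Finally, (11) uses the flatness of $f$ near zero frequency, so the exponential cutoff is not covered.

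## References

[1] A. J. Leggett, S. Chakravarty, A. T. Dorsey, M. P. A. Fisher, A. Garg and W. Zwerger, Rev. Mod. Phys. **59**, 1 (1987).

[2] T. P. Pareek and A. M. Jayannavar, *Ground state properties of dissipative two state system coupled to phonons*, arXiv preprint (May 1995).

[3] R. Silbey and R. A. Harris, J. Chem. Phys. **80**, 2615 (1984).

[4] A. W. Chin, arXiv:0709.1683.

[5] S. Bera, A. Nazir, A. W. Chin, H. U. Baranger and S. Florens, Phys. Rev. B **90**, 075110 (2014).

[6] T. Shi, E. Demler and J. I. Cirac, Ann. Phys. **390**, 245 (2018).

[7] D. Barberena and N. Cooper, arXiv:2607.06850.

[8] G. De Filippis, A. de Candia, L. M. Cangemi, M. Sassetti, R. Fazio and V. Cataudella, arXiv:1912.13448.

[9] H. Spohn and R. Dümcke, J. Stat. Phys. **41**, 389 (1985).

[10] H. Spohn, Commun. Math. Phys. **123**, 277 (1989).

[11] V. Betz, B. Hinrichs, M. N. Kraft and S. Polzer, arXiv:2501.19362.

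[12] D. Bhattacharya, arXiv:2610.36131.

[13] S. Florens, D. Venturelli and R. Narayanan, arXiv:1106.2654.

[14] A. Pelissetto and E. Vicari, arXiv:1508.00989.

[15] M. Cassandro, R. Marra and E. Presutti, J. Stat. Phys. **78**, 1131 (1995); J.-C. Mourrat and H. Weber, Commun. Pure Appl. Math. **70**, 717 (2017).

[16] M. Cassandro, I. Merola and M. E. Vares, arXiv:1007.1101.

[17] J. Polchinski, Nucl. Phys. B **231**, 269 (1984).

[18] M. Aizenman and G. Grimmett, J. Stat. Phys. **63**, 817 (1991).

[19] J. L. Lebowitz, Commun. Math. Phys. **35**, 87 (1974); C. M. Newman, Z. Wahrsch. Verw. Geb. **33**, 75 (1975).

[20] G. Grimmett, *The Random-Cluster Model* (Springer, 2006).

[21] M. Aizenman, Commun. Math. Phys. **86**, 1 (1982).

[22] J. Madrid, B. Simon and D. R. Wells, arXiv:2201.10128.

[23] H. Duminil-Copin, C. Garban and V. Tassion, Ann. Inst. H. Poincaré Probab. Statist. **60**, 232 (2024); see also C. M. Newman and L. S. Schulman, Commun. Math. Phys. **104**, 547 (1986).

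[24] M. Aizenman, D. J. Barsky and R. Fernández, J. Stat. Phys. **47**, 343 (1987).
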